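# Sharp threshold for self-averaging of the spectral generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generating function of spectral correlations is a phase-averaged ratio of four spectral determinants. Its variance in the circular unitary ensemble (CUE) has led to the conclusion that self-averaging ends when the shift $\delta$ between numerator and denominator reaches $N^{1/4}$, with $N$ the matrix dimension. We prove that the threshold for a typical spectrum is $N^{1/2}$, both for smoothing by a complex quasi-energy and for smoothing by integration. For the first kind of smoothing we treat all circular $\beta$ ensembles. The threshold is $N^{\beta/4}$ for $\beta<4$, while for $\beta\ge4$ self-averaging persists up to every power of $N$ below the first. Near the threshold a single spectrum yields a nonrandom fraction of the ensemble average, given by an error function. Beyond the threshold the generating function freezes, with an exponent which we determine.

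## I. Introduction

Periodic-orbit theory derives universal spectral fluctuations from a generating function made of four spectral determinants [2]. An individual quantum map provides only one spectrum, and its correlator needs smoothing before it can be compared with random-matrix theory [3]. One must therefore ask for which arguments a single spectrum reproduces the ensemble-averaged generating function.

Braun and Haake [1] studied that question numerically for a kicked top and analytically for the CUE. They found the smoothed physical correlator to self-average, with noise of order $N^{-1/2}$. For the generalized correlator with shift $\delta$ they obtained a variance of order $\delta^4/N$, and inferred that self-averaging is lost at $\delta\sim N^{1/4}$. Their simulations also showed much stronger fluctuations in the orthogonal ensemble (COE) and weaker ones in the symplectic ensemble (CSE).

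We show that this variance is dominated by rare spectra, and we determine the behavior of typical ones. Throughout, self-averaging means convergence in probability. The proofs, most of which are in the Appendix, need no exact solvability and work for every $\beta>0$.

Later work has treated neighboring questions. For unshifted pair statistics of the CUE there is a central limit theorem [4]. Powers of a single determinant exhibit freezing [5] and converge to multiplicative chaos [6]. For general $\beta$, joint moments of determinants on the unit circle have been bounded for positive exponents [7] and evaluated asymptotically for exponents above $-1$ [8]. Our ratio involves the exponent $-2$ and a shift growing with $N$, and we need its typical value rather than its moments. To our knowledge, the variance criterion of [1] has remained the best information on that problem.

The transition we find has its prototype in the random energy model, where a fraction of the mean is known to survive at criticality [9]. Freezing for the zeta function on growing intervals has a similar geometry [10]. Our tools are adapted from loop-equation moment estimates [11], convexity bounds for log-gases [12,13], and size-biasing [14].

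## II. Generating function, generalized correlator and form factor

Let the unitary $N\times N$ matrix $U$ have eigenvalues $\omega_\mu=\mathrm e^{-\mathrm i x_\mu/N}$. The levels $x_\mu$ lie on a circle $\mathbb T$ of length $2\pi N$, and $|x|$ denotes distance on that circle. We write $D(z)=\det(1-zU)$. Following [1], we define

$$
\mathcal Z(e,\delta_+,\delta_-)=\int_0^{2\pi}\frac{d\phi}{2\pi}\,
\frac{\det(1-c\,\mathrm e^{\mathrm i\phi}U)\det(1-d\,\mathrm e^{-\mathrm i\phi}U^\dagger)}
{\det(1-a\,\mathrm e^{\mathrm i\phi}U)\det(1-b\,\mathrm e^{-\mathrm i\phi}U^\dagger)},
\qquad
\mathcal C=\Big(\frac{ab}{cd}\Big)^{\frac{N-1}2}\frac{2ab}{N^2}\,\frac{\mathcal Z-1}{(a-c)(b-d)} .
\tag{1}
$$

Here $a=b=\mathrm e^{\mathrm ie/N}$, $c=a\mathrm e^{\mathrm i\delta_+/N}$, $d=b\mathrm e^{\mathrm i\delta_-/N}$ and $\operatorname{Im}e>0$. The physical correlator is $\mathcal C(e,0,0)$. The large fluctuations found in [1] occur on the ridge $\delta_+=-\delta_-=\delta$, where we may take $0\le\delta\le\pi N$.

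With $t=\mathrm e^{\mathrm i\delta/N}$, partial fractions give

$$
\frac{D(tz)}{D(z)}=1+(1-t)\,t^{\frac{N-1}2}\sum_\mu \frac{f_\mu z\omega_\mu}{1-z\omega_\mu},
\qquad
f_\mu=\prod_{\nu\ne\mu}\frac{\sin\frac{x_\mu+\delta-x_\nu}{2N}}{\sin\frac{x_\mu-x_\nu}{2N}} .
$$

On the ridge, the generalized correlator is therefore the transform of a non-negative generalized form factor [1],

$$
\mathcal C(e,\delta,-\delta)=\frac2N\sum_{n\ge1}\mathcal K(n,\delta)\,\mathrm e^{2\mathrm ien/N},
\qquad
\mathcal K(n,\delta)=\frac1N\Big|\sum_\mu f_\mu\omega_\mu^n\Big|^2 .
\tag{2}
$$

For $e=\mathrm i\eta$ with $\eta>0$, the integrand of $\mathcal Z$ on the ridge is positive.

## III. Ensemble averages

Angular brackets denote the average over the circular $\beta$ ensemble, whose density is proportional to $\prod_{\mu<\nu}|\omega_\mu-\omega_\nu|^\beta$. The COE, CUE and CSE have $\beta=1,2,4$, with Kramers pairs counted once. For the CUE the average is independent of $\delta$ [1,15],

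$$
\langle\mathcal C(e,\delta,-\delta)\rangle=C_{\rm CUE}(e)=\frac{\mathrm e^{2\mathrm ie}-1}{2N^2\sin^2(e/N)},
\qquad
\langle\mathcal K(n,\delta)\rangle=\min(n/N,1).
\tag{3}
$$

For general $\beta$ and fixed $\eta>0$ we put

$$
\kappa=\frac4\beta,\qquad \delta_*=\delta+2,\qquad
F=\frac{\mathcal Z(\mathrm i\eta,\delta,-\delta)}{\langle\mathcal Z(\mathrm i\eta,\delta,-\delta)\rangle}.
$$

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ refer to large $N$. Their constants may depend on $\beta$ and other fixed parameters, but not on $N$ or $\delta$. In Appendix C we show that

$$
\langle\mathcal Z(\mathrm i\eta,\delta,-\delta)\rangle\asymp\delta_*^{\kappa},
\qquad
\langle F^2\rangle\gtrsim\delta_*^{2\kappa}/N .
\tag{4}
$$

The natural size of $\mathcal C$ at large $\delta$ is thus $\delta^{\kappa-2}$. The variance of $F$ diverges for $\delta\gg N^{\beta/8}$, which for the CUE is the scale $N^{1/4}$ of [1].

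## IV. Smoothing by complex quasi-energy

Let $\Phi$ be the standard normal distribution function, and define

$$
\chi_N=\Phi\!\left(\frac{\ln N-\kappa\ln\delta_*}{\sqrt{2\kappa\ln\delta_*}}\right).
\tag{5}
$$

**Theorem 1 (threshold and crossover).** *Let $\delta=\delta_N\in[0,\pi N]$ be any sequence. If $\beta\ge4$, assume $\delta\le N^{\gamma_0}$ for some $\gamma_0<1$. Then $F-\chi_N\to0$ in probability. More generally, with $\mathcal C=\mathcal C(e,\delta+\tau_+,-\delta+\tau_-)$,*

$$
\delta_*^{\,2-\kappa}\big(\mathcal C-\chi_N\langle\mathcal C\rangle\big)\longrightarrow0\quad\text{in probability},
\tag{6}
$$

*uniformly for $e$ in compact subsets of the upper half plane and bounded real $\tau_\pm$.*

For $\beta\ge4$ the hypothesis implies $\chi_N\to1$. For $\beta<4$,

$$
\delta=N^{\beta/4}\,\mathrm e^{x\sqrt{\ln N}}\quad\Longrightarrow\quad \chi_N\to\tfrac12\operatorname{erfc}(2x/\beta).
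\tag{7}
$$

Self-averaging then holds if and only if $x\to-\infty$. In particular, at $\delta=\sqrt N$ a typical CUE spectrum gives $\frac12C_{\rm CUE}(e)$.

| Ensemble | Variance of $F$ diverges beyond | Self-averaging holds up to |
|---|---|---|
| COE | $N^{1/8}$ | $N^{1/4}$ (sharp exponent) |
| CUE | $N^{1/4}$ | $N^{1/2}$ (sharp exponent) |
| CSE | $N^{1/2}$ | $N^{\gamma_0}$ for every $\gamma_0<1$ |

**Theorem 2 (noise).** *For every $\beta>0$ and $1<p\le2$,*

$$
\langle|F-1|\rangle\lesssim(\ln N)^5\left(\frac{\max(\delta_*,\delta_*^{\kappa p})}{N}\right)^{1-1/p}.
\tag{8}
$$

For bounded $\delta$ this is the $N^{-1/2}$ noise of [1], up to logarithms, now for all $\beta$. For the CUE with $\delta=N^\gamma$, the choice $p=\min(2,1/\sqrt{2\gamma})$ bounds the noise, up to logarithms, by

$$
N^{2\gamma-1/2}\quad(0<\gamma\le\tfrac18),\qquad\qquad N^{-(1-\sqrt{2\gamma})^2}\quad(\tfrac18\le\gamma<\tfrac12).
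$$

The standard deviation $N^{2\gamma-1/2}$ thus overestimates the typical noise by a power of $N$ already for $\gamma>1/8$.

**Theorem 3 (freezing).** *Let $\beta<4$ and $\ln\delta/\ln N\to\gamma$ with $\beta/4<\gamma<1$. Then*

$$
\frac{\ln F}{\ln N}\longrightarrow-\big(\sqrt{\kappa\gamma}-1\big)^2\quad\text{in probability}.
\tag{9}
$$

These results have a simple interpretation. The logarithm of the integrand of $\mathcal Z$ is nearly Gaussian with variance $2\kappa\ln\delta$. The mean of $\mathcal Z$ comes from phases where the normalized integrand is about $\delta^\kappa$. One spectrum offers only of order $N$ effectively different phases, and so it misses peaks higher than $N$. The number $\chi_N$ is the share of the mean carried by the lower peaks.

## V. Smoothing by integration

We now take real quasi-energies in the CUE. As in [1], the first primitive is

$$
R^{(1)}(e,\delta)=\int_e^{\pi N/2}\operatorname{Re}\mathcal C(e'+\mathrm i0,\delta,-\delta)\,de'.
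$$

**Theorem 4.** *Let $\beta=2$ and $\delta=\delta_N\in[0,\pi N]$. For fixed $e>0$ and $\tau>0$, in probability,*

$$
R^{(1)}(e,\delta)+\chi_N\int_e^\infty\frac{\sin^2t}{t^2}\,dt\to0,
\qquad
\frac1N\sum_{1\le n\le\tau N}\mathcal K(n,\delta)-\chi_N\int_0^\tau\min(t,1)\,dt\to0 .
$$

The primitives therefore also have threshold $N^{1/2}$ and crossover (7).

*Proof.* Put $I_\eta=\int_0^e\operatorname{Re}\mathcal C(e'+\mathrm i\eta,\delta,-\delta)\,de'$. By (2) the same integral over $[0,\pi N/2]$ vanishes, so $R^{(1)}=-I_0$. Let $g$ be the indicator of $[-2e,2e]$. Let $g_\eta$ be its convolution with the periodized Cauchy density of width $2\eta$, and let $g_0=g$. Summing the series (2) gives

$$
I_\eta=-\frac e{N^2}\Big(\sum_\mu f_\mu\Big)^2+\frac\pi{2N}\sum_{\mu,\nu}f_\mu f_\nu\,g_\eta(x_\mu-x_\nu).
$$

Multiplying the CUE density by $f_\mu^2$ replaces $x_\mu$ by $x_\mu+\delta$ in that density. Hence $\langle f_\mu^2\rangle=1$, and $\langle f_\mu^2\,k(x_\mu-x_\nu)\rangle=\langle k(x_\mu-\delta-x_\nu)\rangle$ for $\nu\neq\mu$ and integrable $k$. The two-point density of the CUE is at most $(2\pi)^{-2}$. Using $2|f_\mu f_\nu|\le f_\mu^2+f_\nu^2$, we obtain

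$$
\langle|I_\eta-I_0|\rangle\le\frac\pi2|1-g_\eta(0)|+\frac14\int_{\mathbb T}|g-g_\eta|\,dx .
$$

This tends to zero as $\eta\downarrow0$, uniformly in $\delta$ and large $N$. For fixed $\eta$, Theorem 1 gives $I_\eta-\chi_N\langle I_\eta\rangle\to0$. Therefore $I_0-\chi_N\langle I_0\rangle\to0$, and (3) gives $\langle I_0\rangle\to\int_e^\infty t^{-2}\sin^2t\,dt$.

For the form factor, pass to a subsequence along which $\chi_N$ converges and (6) holds almost surely. By (2), $\mathcal C(\mathrm i\eta,\delta,-\delta)/2$ is the Laplace transform of the positive measure with masses $\mathcal K(n,\delta)/N$ at the points $n/N$. The continuity theorem for Laplace transforms and (3) give the claim. ∎

## VI. Discussion and outlook

A typical spectrum reproduces the averaged generating function over a much wider range than the variance suggests: for $\beta<4$ the threshold exponent doubles. The dependence on $\beta$ agrees with the ordering of COE, CUE and CSE observed in [1], where close pairs of levels were suspected as the cause. At fixed $\operatorname{Im}e$, our derivation traces it to density fluctuations accumulated over all scales between one spacing and $\delta$.

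The crossover (7) is very broad. For $N=19201$, the size used in [1], formula (5) gives about $0.97$ at a shift of one mean spacing and about $0.6$ at ten. This is consistent with the fidelity seen there in the first case and the violation seen in the second, although (5) is only asymptotic.

Our theorems concern random matrices, and their validity for a deterministic map such as the kicked top remains open. We have not proved lower bounds matching (8), nor treated $\delta=N^{1-o(1)}$ for $\beta\ge4$.

## VII. Appendix

### A. Averages of products of determinants

Call $A=\sum_kq_k\ln|D(z_k)|$ *admissible* if the number of terms and the real coefficients $q_k$ are bounded, and $|z_k|\le1-\eta/N$ for a fixed $\eta>0$. Put $\langle\Theta\rangle_A=\langle\Theta\mathrm e^A\rangle/\langle\mathrm e^A\rangle$. On such combinations define a bilinear form by

$$
\big[\ln|D(z)|,\ln|D(z')|\big]=-\beta^{-1}\ln|1-z\bar z'| .
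$$

**Lemma 1.** *For admissible $A$ and $B$, uniformly in the points and coefficients,*

$$
\langle B\rangle_A=[A,B]+O(1),\qquad \ln\langle\mathrm e^A\rangle=\tfrac12[A,A]+O(1).
$$

*Proof.* Write $\omega_\mu=\mathrm e^{\mathrm i\vartheta_\mu}$ and, in Appendices A and B, $\partial_\mu=\partial/\partial\vartheta_\mu$. Set

$$
g_\mu=\frac{z\omega_\mu}{1-z\omega_\mu},\quad m=\sum_\mu g_\mu=-\frac{zD'}D,\quad
\varepsilon=1-|z|,\quad V=N+|m|,\quad
Y=N+2\operatorname{Re}m=\sum_\mu\frac{1-|z|^2}{|1-z\omega_\mu|^2}.
$$

An index $k$ on $m,\varepsilon,V$ means evaluation at $z_k$. Since $Y>0$, we have $|N+m|\ge\max(N/2,|m|)$. Thus

$$
Y\le2V\le6|N+m|,\qquad |zm'|,\ \sum_\mu|g_\mu|^2\le \frac Y\varepsilon,\qquad \sum_\mu|g_\mu||\partial_\mu m|\le \frac Y{\varepsilon^2}.
\tag{10}
$$

*Loop equation.* For smooth $\Theta$, the integral of $\sum_\mu\partial_\mu(g_\mu\Theta\,\mathrm e^A\times\text{density})$ vanishes. We evaluate the derivative using

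$$
\sum_\mu\partial_\mu g_\mu=\mathrm izm',\qquad
(g_\mu-g_\nu)\cot\tfrac{\vartheta_\mu-\vartheta_\nu}2=\mathrm i(g_\mu+g_\nu+2g_\mu g_\nu),\qquad
\partial_\mu\ln|D(z_k)|=\operatorname{Im}g_\mu(z_k).
$$

The result is

$$
\Big\langle\Theta\Big\{\tfrac\beta2m(N+m)+\big(1-\tfrac\beta2\big)zm'-\tfrac12\sum_kq_kT_k\Big\}-\mathrm i\sum_\mu g_\mu\partial_\mu\Theta\Big\rangle_A=0 ,
\tag{11}
$$

where, by partial fractions,

$$
T_k=2\mathrm i\sum_\mu g_\mu(z)\operatorname{Im}g_\mu(z_k)=\frac{z_km-zm_k}{z-z_k}-J_k\,(N+m+\bar m_k),
\qquad J_k=\frac{z\bar z_k}{1-z\bar z_k}.
$$

We have $|T_k|\lesssim(V+V_k)/\varepsilon$. For $|z-z_k|\ge\varepsilon/2$ this follows from the second expression. Otherwise $\varepsilon_k\ge\varepsilon/2$, and it follows from the first expression and (10).

*Second moment.* Let $\varepsilon\ge\eta/2N$, and let $\|\cdot\|$ be the $L^2$ norm for $\langle\cdot\rangle_A$. Put $P=m(N+m)$, and let $v_*$ be the largest of $\|V\|$ and the $\|V_k\|$. Taking $\Theta=\bar P$ in (11) and using (10) gives

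$$
\|P\|^2\lesssim\|P\|\,v_*/\varepsilon+v_*^2/\varepsilon^2,\qquad\text{hence}\qquad\|P\|\lesssim v_*/\varepsilon .
$$

The same estimate holds at every $z_k$. Since $|m|^2\le|P|$, it implies $v_*^2\lesssim N^2+Nv_*$, so $v_*\lesssim N$. Since also $N|m|\le2|P|$, we conclude that

$$
\|m(z)\|\lesssim1/\varepsilon .
\tag{12}
$$

*First moment.* Write $T_k=-J_k(N-2\mathrm i\operatorname{Im}m_k)+\mathcal R_k$. The remainder

$$
\mathcal R_k=m\Big(\frac{z_k}{z-z_k}-J_k\Big)-m_k\,\frac{z(1-|z_k|^2)}{(z-z_k)(1-z\bar z_k)}
$$

is holomorphic in $z$. By (12), $|\langle\mathcal R_k\rangle_A|\lesssim\varepsilon^{-2}$ when $|z-z_k|\ge\varepsilon/6$. For $\varepsilon\ge\eta/N$, the maximum principle on the circle of radius $\varepsilon/2$ about $z$ removes that restriction. Cauchy's formula on the same circle gives $|\langle zm'\rangle_A|\lesssim\varepsilon^{-2}$. Equation (11) with $\Theta=1$ now yields

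$$
\langle m(z)\rangle_A=-\frac1\beta\sum_kq_k(1-\mathrm ib_k)J_k(z)+O\Big(\frac{|z|}{N\varepsilon^2}\Big),
\qquad b_k=\frac2N\langle\operatorname{Im}m_k\rangle_A=O(1).
$$

The factor $|z|$ is justified by the Schwarz lemma, since the error is holomorphic and vanishes at zero. Integration with $-dz/z$ along a radius gives

$$
\langle\ln D(z)\rangle_A=-\frac1\beta\sum_kq_k(1-\mathrm ib_k)\ln(1-z\bar z_k)+O(1).
$$

The $b_k$ are real and $|\arg(1-z\bar z_k)|\le\pi/2$, so the $b_k$ contribute only $O(1)$ to the real part. This proves the first claim. The second follows from $\ln\langle\mathrm e^A\rangle=\int_0^1\langle A\rangle_{tA}\,dt$. ∎

### B. Regularity of the spectrum

**Lemma 2.** *There is $L\asymp\ln N$ such that, with probability $1-O(N^{-9})$, every arc of length $L$ in $\mathbb T$ contains at least one and at most $O(L)$ levels.*

We call such spectra *regular*.

*Proof.* Take $A=0$ and $\Theta=m^{n-1}\bar m^n$ in (11). Since $\operatorname{Re}(N+m)=(N+Y)/2$, the real part and (10) give

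$$
\langle|m|^{2n}(N+Y)\rangle\lesssim\varepsilon^{-1}\langle|m|^{2n-1}Y\rangle+n\varepsilon^{-2}\langle|m|^{2n-2}Y\rangle ,
$$

with a constant independent of $n$. Rotation invariance gives $\langle Y\rangle=N$. Hölder's inequality for the probability weight $(N+Y)/2N$ then implies $\langle|m|^{2n}\rangle^{1/2n}\lesssim\sqrt n/\varepsilon$.

Choose $n=\lceil\ln N\rceil$ and $z=\mathrm e^{(\mathrm iy-n)/N}$. Markov's inequality shows that $|m|\le N/4$ except with probability $O(N^{-10})$. On a grid of $O(N)$ points $y$ of spacing at most one, we therefore have

$$
\sum_\mu\frac n{n^2+|x_\mu-y|^2}\asymp\frac YN\asymp1
$$

with probability $1-O(N^{-9})$. The upper bound allows only $O(n)$ levels in any arc of length $n$. At a grid point next to the center of an empty arc of length $jn$, the sum would then be $O(1/j)$. This contradicts the lower bound for a sufficiently large constant $j$. Take $L=jn$. ∎

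### C. Moments of the integrand

We allow general offsets $u,v$ in a compact subset of the upper half plane. Writing $\mathrm{Av}$ for the average over $y\in\mathbb T$, we put

$$
R_{uv}(y)=\frac{D(\mathrm e^{\mathrm i(y+\delta+v)/N})}{D(\mathrm e^{\mathrm i(y+u)/N})},\qquad
X(y)=\ln|R_{uv}(y)|^2,\qquad W(y)=\frac{\mathrm e^{X(y)}}{\langle\mathrm e^{X(0)}\rangle},\qquad F=\mathrm{Av}\,W .
$$

For $u=v=\mathrm i\eta$ this is the $F$ of Section III. The process $W(y)$ is stationary with mean one.

Let $z=\mathrm e^{\mathrm i\xi/N}$ and $z'=\mathrm e^{\mathrm i\xi'/N}$ with $\operatorname{Im}\xi,\operatorname{Im}\xi'\in(0,2N]$. Then $N|1-z\bar z'|\asymp|\operatorname{Re}(\xi-\xi')|+\operatorname{Im}\xi+\operatorname{Im}\xi'$. Consequently

$$
[X(0),X(t)]=\kappa\ln\frac{(1+|t+\delta|)(1+|t-\delta|)}{(1+|t|)^2}+O(1).
\tag{13}
$$

Lemma 1 gives $\langle\mathrm e^{X(0)}\rangle\asymp\delta_*^\kappa$, and $\langle W(0)W(t)\rangle\asymp\delta_*^{2\kappa}$ for $|t|\le1$. This proves (4).

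For $\rho=1,2,4,\dots$ with $\rho\le2N$, let $\Lambda=\max(\delta_*/\rho,1)$. Define $\mathcal I_1=[-1,1]$, and $\mathcal I_\rho=\{\rho/2<|t|\le\rho\}$ for $\rho>1$.

**Lemma 3.** *For $0\le\lambda\le1$ and $0<\theta\le1$, uniformly in $\rho$,*

$$
\Big\langle W(0)^\lambda\Big(\int_{\mathcal I_\rho}W\Big)^\theta\Big\rangle\lesssim
\rho^\theta\,\Lambda^{\kappa(\lambda+\theta)(\lambda+\theta-1)}\,(\delta_*/\Lambda)^{\kappa\lambda(\lambda-1)} .
\tag{14}
$$

*Proof.* Let $X_\rho$ be $X(0)$ with $u=v=\mathrm i\rho$. The computation leading to (13) shows that $[X_\rho,X_\rho]$ and $[X_\rho,X(t)]$ equal $2\kappa\ln\Lambda+O(1)$ for $|t|\le\rho$. For $t\in\mathcal I_\rho$, (13) gives $[X(0),X(t)]\le2\kappa\ln\Lambda+O(1)$. By Lemma 1, for such $t$,

$$
\big\langle\mathrm e^{\lambda X(0)+X(t)-(1-\theta)X_\rho}\big\rangle\lesssim\Lambda^{\kappa(\lambda+\theta)^2}(\delta_*/\Lambda)^{\kappa(\lambda^2+1)},
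\qquad
\big\langle\mathrm e^{\lambda X(0)+\theta X_\rho}\big\rangle\lesssim\Lambda^{\kappa(\lambda+\theta)^2}(\delta_*/\Lambda)^{\kappa\lambda^2}.
$$

Hölder's inequality gives

$$
\Big\langle\mathrm e^{\lambda X(0)}\Big(\int_{\mathcal I_\rho}\mathrm e^{X}\Big)^\theta\Big\rangle\le
\Big(\int_{\mathcal I_\rho}\big\langle\mathrm e^{\lambda X(0)+X(t)-(1-\theta)X_\rho}\big\rangle dt\Big)^\theta
\big\langle\mathrm e^{\lambda X(0)+\theta X_\rho}\big\rangle^{1-\theta}.
$$

Division by $\langle\mathrm e^{X(0)}\rangle^{\lambda+\theta}$ yields (14). ∎

Cover $\mathbb T$ by $O(N)$ arcs of length two. Subadditivity of the $\theta$th power and (14) with $\lambda=0$, $\rho=1$ give

$$
\langle F^\theta\rangle\lesssim\big(N/\delta_*^{\kappa\theta}\big)^{1-\theta}.
\tag{15}
$$

### D. Variance after removal of the peaks

Let $\ell=\delta_*+L$, and assume $\ell\le N$. For $0<M\le N$ define

$$
S(y)=\frac1\ell\int_{-\ell/2}^{\ell/2}W(y+t)\,dt,\qquad \psi(s)=\frac{sM}{s+M},\qquad G(y)=\psi(S(y)),\qquad F_M=\mathrm{Av}\,G .
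$$

Note that $F=\mathrm{Av}\,S$. We abbreviate $S=S(0)$ inside ensemble averages.

**Lemma 4.** $\ \operatorname{Var}F_M\lesssim L^6\,(\ell/N)\,\langle\psi(S)^2\rangle+N^{-5}$.

*Proof.* We use the Brascamp–Lieb inequality [12]. Suppose a probability density on an open convex set is $\mathrm e^{-\mathcal V}$, with $\mathcal V$ smooth and with positive definite Hessian form $H$. Then every smooth bounded $f$ satisfies

$$
\operatorname{Var}f\le\Big\langle\sup_h\frac{(h\cdot\nabla f)^2}{H(h)}\Big\rangle .
$$

Since $F_M$ is symmetric and rotation invariant, we may apply this on the set $0=x_1<x_2<\dots<x_N<2\pi N$. There

$$
H(h)=\beta\sum_{\mu<\nu}\frac{(h_\mu-h_\nu)^2}{4N^2\sin^2\frac{x_\mu-x_\nu}{2N}} .
$$

Both $H(h)$ and $h\cdot\nabla F_M$ are unchanged when a constant is added to all $h_\mu$. From now on $\partial_\mu=\partial/\partial x_\mu$.

*Gradient.* We have $X(y)=\sum_\mu w(x_\mu-y)$, with

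$$
w(t)=2\ln|1-\mathrm e^{\mathrm i(\delta+v-t)/N}|-2\ln|1-\mathrm e^{\mathrm i(u-t)/N}| .
$$

Direct differentiation gives the first bound below, and the mean value theorem gives the second:

$$
|w'(t)|\lesssim\frac1{1+|t|}+\frac1{1+|t-\delta|},\qquad\quad |w'(t)|\lesssim\frac\ell{|t|^2}\quad\text{for }|t|\ge2\ell .
\tag{16}
$$

As $s\psi'(s)\le\psi(s)$, for any numbers $k_\mu\ge0$ we have

$$
\sum_\mu k_\mu|\partial_\mu G(y)|\le G(y)\sup_{|t|\le\ell/2}\sum_\mu k_\mu|w'(x_\mu-y-t)| .
\tag{17}
$$

In particular $|\partial_\mu F_M|\lesssim M$. Also $H(h)\ge(\beta/4N)\sum_\mu(h_\mu-h_{\rm mean})^2$. The supremum in the Brascamp–Lieb bound is thus always $O(N^2M^2)$, and irregular spectra contribute $O(N^{-5})$. We now assume the spectrum is regular.

*Oscillation of $h$.* Let $\mathrm{osc}_r(y)$ be the largest value of $|h_\mu-h_\nu|$ among levels within distance $r$ of $y$. Let $H_{y,r}$ be the part of $H(h)$ due to pairs of these levels.

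Label these levels consecutively, so that $|x_\mu-x_\nu|\le L|\mu-\nu|$. Each single label is reached from the whole string by $O(L)$ successive halvings. If $I'$ is a half of $I$, then $|I'|\ge|I|/3$, and the squared difference of the means of $h$ over $I$ and $I'$ is at most

$$
\frac1{|I||I'|}\sum_{\mu\in I,\,\nu\in I'}(h_\mu-h_\nu)^2\le3\sum_{\mu\ne\nu\in I}\frac{(h_\mu-h_\nu)^2}{(\mu-\nu)^2}\lesssim L^2H_{y,r}.
$$

Hence $\mathrm{osc}_r(y)^2\lesssim L^4H_{y,r}$. A given pair enters $H_{y,r}$ only for $y$ in a set of length at most $2r$. Therefore

$$
\mathrm{Av}\,\mathrm{osc}_r^2\lesssim L^4\,(r/N)\,H(h).
\tag{18}
$$

*Subtraction of local translations.* Choose a uniform grid on $\mathbb T$ with spacing between $\ell/2$ and $\ell$. Assign to each grid point the value of $h$ at a nearest level, and interpolate linearly to obtain a function $\tilde h(y)$. Then

$$
|\tilde h'(y)|\le\frac2\ell\,\mathrm{osc}_{2\ell}(y),\qquad
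|h_\mu-\tilde h(y)|\le\mathrm{osc}_r(y)\quad\text{if }r\ge2\ell\text{ and }|x_\mu-y|\le r .
$$

Rotation covariance gives $\sum_\mu\partial_\mu G(y)=-G'(y)$. After an integration by parts in $y$,

$$
h\cdot\nabla F_M=\mathrm{Av}\Big(\sum_\mu(h_\mu-\tilde h)\,\partial_\mu G+\tilde h'G\Big).
$$

Apply (17) with $k_\mu=|h_\mu-\tilde h(y)|$. By (16) and regularity, the levels within distance $4\ell$ of $y$ contribute $O(L)\,\mathrm{osc}_{4\ell}(y)$ to the sum on its right side. For $r\ge8\ell$, the shell $r/2<|x_\mu-y|\le r$ holds $O(r)$ levels and contributes $O(\ell/r)\,\mathrm{osc}_r(y)$. Summing over $r=4\ell,8\ell,\dots$ and using Cauchy–Schwarz and (18), we find

$$
|h\cdot\nabla F_M|\lesssim L\sum_r\frac\ell r\,\mathrm{Av}(G\,\mathrm{osc}_r)
\lesssim L^3\Big(\frac\ell N\,H(h)\,\mathrm{Av}\,G^2\Big)^{1/2}.
$$

Insertion into the Brascamp–Lieb inequality completes the proof. ∎

### E. Noise and freezing

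*Proof of Theorem 2, for general $u,v$.* Put $\theta=p-1$ and

$$
\alpha=L^2\big(\max(\delta_*,\delta_*^{\kappa p})/N\big)^\theta .
$$

Since $\langle|F-1|\rangle\le2$, we may assume $\alpha\le1$, and then $\ell\le N$. By stationarity and (14) with $\lambda=1$,

$$
\ell^\theta\langle S^p\rangle\le\Big\langle W(0)\Big(\int_{-\ell}^\ell W\Big)^\theta\Big\rangle
\lesssim\sum_{\rho<2\ell}(\rho\Lambda^{\kappa p})^\theta\lesssim N^\theta\alpha .
$$

The last step holds because there are $O(L)$ terms, each with $\rho\Lambda^{\kappa p}\lesssim L\max(\delta_*,\delta_*^{\kappa p})$.

Choose $M=(N/\ell)\alpha^{1/p}$. From $0\le s-\psi(s)\le M^{1-p}s^p$ we get $\langle F-F_M\rangle\lesssim\alpha^{1/p}$. From $\psi(s)^2\le M^{2-p}s^p$ and Lemma 4 we get $\operatorname{Var}F_M\lesssim L^6\alpha^{2/p}+N^{-5}$. Finally,

$$
\langle|F-1|\rangle\le2\langle F-F_M\rangle+\sqrt{\operatorname{Var}F_M},
$$

which gives (8). ∎

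*Proof of Theorem 3.* Let $s_c=(\kappa\gamma)^{-1/2}<1$. Markov's inequality and (15) with $\theta=s_c$ give the upper bound in (9).

For the lower bound, consider the convex random function $\varphi_N(s)=\ln(\mathrm{Av}\,\mathrm e^{sX})/\ln N$. Replacing $X$ by $sX$ multiplies $w$ by $s$ and replaces $\kappa$ by $\kappa s^2$ in (13). Lemmas 3 and 4 and Theorem 2 therefore hold with that replacement. Taking $p$ close to one and using $\gamma<1$, we obtain $\varphi_N(s)\to\kappa\gamma s^2$ in probability for every $0<s<s_c$.

For $0<s_1<s_2<s_c$, convexity gives

$$
\varphi_N(1)\ge\varphi_N(s_2)+(1-s_2)\frac{\varphi_N(s_2)-\varphi_N(s_1)}{s_2-s_1}.
$$

Let $N\to\infty$ and then $s_1,s_2\uparrow s_c$. The right side tends to $2\sqrt{\kappa\gamma}-1$. Since $\ln F/\ln N=\varphi_N(1)-\kappa\gamma+o(1)$, this is the required lower bound. ∎

### F. Crossover

*Proof of Theorem 1.* We first show that $F-\chi_N\to0$ in probability for fixed $u,v$. It suffices to consider subsequences with $\ln\delta_*/\ln N\to\gamma$.

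If $\gamma\max(1,\kappa)<1$, then $\chi_N\to1$, and $F\to1$ by Theorem 2. If $\kappa\gamma>1$, then $\chi_N\to0$, and $F\to0$ by (15) with $\theta$ close to one. The remaining case is $\kappa>1$ and $\gamma=1/\kappa$. Then $\ell\asymp\delta_*$, and $\sigma^2:=2\kappa\ln\delta_*\sim2\ln N$.

*Height of a point.* Let $Q$ be the ensemble weighted by $W(0)$, and let $\Psi(\lambda)=\ln\langle\mathrm e^{\lambda X(0)}\rangle$. Lemma 1 and (13) give $\Psi'(\lambda)=\lambda\sigma^2+O(1)$ for bounded $\lambda$. For fixed real $t$ it follows that

$$
\ln E_Q\,\mathrm e^{t(X(0)-\sigma^2)/\sigma}=\Psi(1+t/\sigma)-\Psi(1)-t\sigma=\tfrac12t^2+O(1/\sigma).
$$

Also $\ln W(0)=X(0)-\sigma^2/2+O(1)$. Hence $(\ln W(0)-\kappa\ln\delta_*)/\sigma$ is asymptotically standard normal under $Q$.

*Weight of a block.* Draw the spectrum from $Q$, and independently draw $y$ uniformly from $[-\ell/2,\ell/2]$. Put $\hat S=S(y)$. Stationarity gives $\langle Sk(S)\rangle=E_Q\,k(\hat S)$ for bounded $k$. The arc defining $\hat S$ lies in $[-\ell,\ell]$ and contains $[0,1]$ or $[-1,0]$.

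Fix $\theta>0$ with $\kappa(1-\theta)>1$. Equation (14) with $\lambda=1-\theta$ gives

$$
E_Q\Big(\frac{\ell\hat S}{W(0)}\Big)^\theta\lesssim\sum_{\rho<2\ell}\rho^\theta\min(\rho,\delta_*)^{-\kappa\theta(1-\theta)}\lesssim1 .
$$

In the other direction, Jensen's inequality, Lemma 1 and (13) give

$$
E_Q\frac{W(0)}{\ell\hat S}\le\int_{-1}^1\Big\langle\frac{W(0)^2}{W(t)}\Big\rangle dt\lesssim1 .
$$

Thus $\ln(\ell\hat S)-\ln W(0)$ is bounded in probability under $Q$. Consequently

$$
\sup_{\zeta>0}\Big|Q(\ell\hat S\le\zeta)-\Phi\Big(\frac{\ln\zeta-\kappa\ln\delta_*}\sigma\Big)\Big|\longrightarrow0 .
\tag{19}
$$

*Truncation.* Take $K=\exp[(\ln N)^{1/3}]$ and $M=N/(\ell K)$. Then $\ln K=o(\sigma)$ and $L^6/K\to0$. Equation (19), and Lemma 4 with $\psi(s)^2\le Ms$, give

$$
\langle F_M\rangle=E_Q\frac M{M+\hat S}=\chi_N+o(1),\qquad \operatorname{Var}F_M\lesssim\frac{L^6}K+N^{-5}\to0 .
$$

The event $F\le K$ has probability at least $1-1/K$. On that event, $S(y)\le2\pi NK/\ell=2\pi K^2M$ for all $y$. Therefore

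$$
\big\langle(F-F_M)\mathbf 1_{F\le K}\big\rangle
\le E_Q\Big[\frac{\hat S}{\hat S+M}\mathbf 1_{\hat S\le2\pi K^2M}\Big]
\le\frac1K+Q\Big(\frac MK\le\hat S\le2\pi K^2M\Big).
$$

The right side tends to zero by (19). This proves $F-\chi_N\to0$.

*Continuation to all arguments.* Define

$$
\Gamma=\mathrm{Av}\big(R_{uv}\overline{R_{u'v'}}\big),\qquad \Xi_N=\delta_*^{-\kappa}\big(\Gamma-\chi_N\langle\Gamma\rangle\big).
$$

The random function $\Xi_N$ is holomorphic in $u,v$ and antiholomorphic in $u',v'$, on a product of upper half planes. By Cauchy–Schwarz and $\langle|R_{uv}|^2\rangle\asymp\delta_*^\kappa$, the average $\langle|\Xi_N|\rangle$ is locally bounded uniformly in $N$. Cauchy's formula and Montel's theorem make the sequence tight for locally uniform convergence.

By what we have just proved, every limit in law vanishes almost surely on the diagonal $(u',v')=(u,v)$. A function of this type which vanishes on the diagonal has all Taylor coefficients zero there, and so vanishes identically. Hence $\Xi_N\to0$ locally uniformly, in probability.

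The choice $(u,v,u',v')=(e,\,e+\tau_+,\,-\bar e,\,-\bar e-\bar\tau_-)$ turns $\Gamma$ into $\mathcal Z(e,\delta+\tau_+,-\delta+\tau_-)$. Along subsequences with $\delta\to\infty$, the factor multiplying $\mathcal Z-1$ in (1) has modulus $\asymp\delta^{-2}$, and (6) follows.

Along subsequences with bounded $\delta$ we have $\chi_N\to1$. The function $\mathcal Z-1$ is holomorphic for $|\operatorname{Im}\delta_\pm|<\operatorname{Im}e$ and vanishes when $\delta_+=0$ or $\delta_-=0$. The maximum principle therefore allows division by $\delta_+\delta_-$. It shows that $\langle\mathcal C\rangle$ is bounded and that $\mathcal C-\langle\mathcal C\rangle\to0$, which gives (6) in this case too. ∎
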